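\documentclass[12pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Corollary C}
\newtheorem*{thmd}{Corollary D}
\newtheorem*{thme}{Corollary E}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cn}{{\mathbb C}^n}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bA}{{\mathbb A}}

\begin{document}

\title[Convexity and the joint spectrum]{Convexity and the Joint Spectrum\\ of Compact Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint point spectrum of a tuple $\bA=(A_1,\dots,A_n)$ of compact operators is
$$\sigma_p(\bA)=\{z\in\cn:\ker(I+z_1A_1+\cdots+z_nA_n)\ne\{0\}\}.$$
Chagouel, Stessin, and Zhu proved that compact self-adjoint operators commute exactly
when this set is a countable, locally finite union of hyperplanes. We give a short proof
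that uses neither perturbation theory nor complex analysis. If $A$ and $B$ have no common
eigenvector, then $t\mapsto\|A+tB\|$ is strictly convex, so countably many lines cannot
cover its graph. A similar counting argument proves the companion theorem for normal
matrices.
\end{abstract}

\maketitle

\section{Introduction}

Much of what we know about a single operator is read from its spectrum. For a tuple
$\bA=(A_1,\dots,A_n)$ of operators on a complex Hilbert space $H$ there are several
notions of spectrum, and it is natural to ask which of them detect commutativity.
Taylor's spectrum \cite{T} presupposes it. Yang's projective spectrum \cite{Y1}, which
records where $z_1A_1+\cdots+z_nA_n$ fails to be invertible, does not. For compact
operators one adjoins the identity and is led to the \emph{joint point spectrum}
$$\sigma_p(\bA)=\{z\in\cn:\ker(I+z_1A_1+\cdots+z_nA_n)\ne\{0\}\}.$$

Chagouel, Stessin, and Zhu \cite{CSZ} showed that this set detects commutativity for
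compact self-adjoint operators and for normal matrices. Their proof has two steps. First,
an expansion of Riesz projections produces a common eigenvector. Second, continuity of the
spectrum and the analytic Fredholm theorem show that the hypothesis survives when this
eigenvector is split off. Mao, Qiao, and Wang \cite{MQW} shortened the first step and
extended the theorem to compact normal operators whose nonzero eigenvalues avoid an open
sector. They still expand Riesz projections, they need a separate weak compactness
argument for lines parallel to an axis, and they take the second step from \cite{CSZ}.
For matrices, Yang \cite[Theorem 3.4]{Y2} replaced the Riesz projections by a limit of
eigenvectors.

The subject has an older history. Two matrices have \emph{property L} if their eigenvalues
can be paired so that those of $A+tB$ are $\lambda_k+t\mu_k$ for all $t$. Motzkin and
Taussky \cite{MT} proved that Hermitian matrices with this property commute. Wiegmann
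\cite{Wg} extended this to normal matrices, and Wielandt \cite{Wl} gave a short proof from
Schur's inequality. Kaplansky \cite{K} obtained a version for compact self-adjoint
operators and, under an extra hypothesis, for compact normal ones.\footnote{The contents
of \cite{K} and \cite{Wl} are described from memory. In particular, we have not been able
to compare our argument with the text of \cite{K}.}

Our purpose is to give elementary and self-contained proofs of the following results of
\cite{CSZ}. Throughout, a countable family may be finite or empty.

\begin{thma}
Compact self-adjoint operators $A_1,\dots,A_n$ on $H$ commute pairwise if and only if
$\sigma_p(\bA)$ is a countable, locally finite union of complex hyperplanes.
\end{thma}

\begin{thmb}
For normal $N\times N$ matrices $A_1,\dots,A_n$, these three statements are equivalent.
\begin{enumerate}
\item[(a)] The matrices commute pairwise.
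\item[(b)] $\sigma_p(\bA)$ is a finite union of complex hyperplanes.
\item[(c)] $\det(I+z_1A_1+\cdots+z_nA_n)$ is a product of linear polynomials.
\end{enumerate}
\end{thmb}

Theorem A has three consequences for arbitrary compact operators $A$ and $B$.

\begin{thmc}
$A$ is normal if and only if $\sigma_p(A,A^*)$ is a countable, locally finite union of
complex lines.
\end{thmc}

\begin{thmd}
$A$ and $B$ are commuting normal operators if and only if $\sigma_p(A,A^*,B,B^*)$ is a
countable, locally finite union of complex hyperplanes.
\end{thmd}

\begin{thme}
$A$ commutes with both $B$ and $B^*$ if and only if all four sets
$\sigma_p(A\pm A^*,B\pm B^*)$ are countable, locally finite unions of complex lines.
\end{thme}

Our proof of Theorem A assumes only that $\sigma_p(\bA)$ is \emph{covered} by countably
many hyperplanes. This weaker hypothesis passes to invariant subspaces automatically, so
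the second step above disappears. The first step becomes the pigeonhole principle followed
by the equality case of the triangle inequality; see Lemma~\ref{convex}.

The individual ingredients are not new. Eigenvectors are recognized by equality in the
Cauchy--Schwarz inequality, as in \cite{CSZ}, and $H$ is exhausted by a maximality
argument, as in \cite{MQW}. The equality case in the convexity of an extreme eigenvalue is
folklore. It is close to the variational argument of Hohenberg and Kohn \cite{HK} and to
Donoghue's theorem \cite{D} on corners of the numerical range; see \cite{CLP} for
commutativity criteria in terms of numerical ranges. What we add is the combination of
this fact with countability.

For Theorem B the gain is smaller, since the proofs of Wielandt and Yang are already
short. Ours is a variant of Yang's. Counting supplies the factorization of the
determinant, and the limit is replaced by two coefficients of a polynomial null vector, a
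device from Kronecker's theory of singular pencils.

\section{The example of $2\times2$ matrices}

The idea is already visible for
$$A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
B=\begin{pmatrix}a&b\\ \overline b&-a\end{pmatrix},\qquad a\in\R,\ b\in\C.$$
For real $t$ the eigenvalues of $A+tB$ are $\pm\|A+tB\|$, where
$$\|A+tB\|=\sqrt{(1+at)^2+|b|^2t^2}.$$
If $b=0$, the matrices commute and the graph of this function lies on two lines. If
$b\ne0$, they do not commute and the graph is a branch of a hyperbola. A line meets this
branch at most twice, so countably many lines cannot cover it. We shall see that the same
obstruction arises for any two compact self-adjoint operators without a common
eigenvector.

\section{The joint point spectrum}

We use three textbook facts about an operator $T$ on a nonzero Hilbert space.
\begin{enumerate}
\item[(I)] If $T$ is compact and normal, it has an eigenvalue of modulus $\|T\|$.
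\item[(II)] If $\|x\|=1$ and $|\langle Tx,x\rangle|\ge\|T\|$, then $x$ is an eigenvector
of $T$, because equality holds in $|\langle Tx,x\rangle|\le\|Tx\|$.
\item[(III)] If $T$ is normal and $Tx=\lambda x$, then $T^*x=\overline\lambda x$.
\end{enumerate}
A closed subspace \emph{reduces} a tuple if it is invariant under each operator in the
tuple and under its adjoint. We write $a\cdot z=a_1z_1+\cdots+a_nz_n$.

\begin{lem}\label{basis}
Suppose $\bA$ is a tuple of normal operators and every nonzero subspace reducing $\bA$
contains a common eigenvector. Then $H$ has an orthonormal basis of common eigenvectors.
In particular, the operators commute.
\end{lem}

\begin{proof}
Let $E$ be a maximal orthonormal set of common eigenvectors. By (III), $E^\perp$ reduces
$\bA$. By maximality it contains no common eigenvector, so $E^\perp=\{0\}$.
\end{proof}

The easy half of both theorems is standard.

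\begin{prop}\label{easy}
Suppose $\bA$ is a tuple of commuting compact normal operators. Then $H$ has an
orthonormal basis of common eigenvectors, and $\sigma_p(\bA)$ is a countable, locally
finite union of complex hyperplanes.
\end{prop}

\begin{proof}
Let $K\ne\{0\}$ reduce $\bA$. If every $A_j$ vanishes on $K$, any unit vector in $K$ is a
common eigenvector. Otherwise some $A_j|_K$ has a nonzero eigenvalue by (I). Its eigenspace
is finite dimensional and invariant under $\bA$, and commuting matrices have a common
eigenvector. Thus Lemma~\ref{basis} gives an orthonormal basis $\{e_k\}$ with
$A_je_k=a_{kj}e_k$.

Put $a_k=(a_{k1},\dots,a_{kn})$. The operator $I+z_1A_1+\cdots+z_nA_n$ is diagonal with
entries $1+a_k\cdot z$, so $\sigma_p(\bA)$ is the union of the hyperplanes
$1+a_k\cdot z=0$ with $a_k\ne0$. If such a hyperplane meets the ball $|z|\le R$, then
$|a_k|\ge1/R$. By compactness of the operators, this holds for only finitely many $k$.
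\end{proof}

For the converse we keep very little of the hypothesis. Call a pair $(A,B)$
\emph{countably linear} if there is a countable set $\Lambda\subset\C^2$ such that, for
each real $t$, every eigenvalue of $A+tB$ equals $\lambda+t\mu$ for some
$(\lambda,\mu)\in\Lambda$.

\begin{lem}\label{cover}
Suppose $\sigma_p(\bA)$ is covered by countably many complex hyperplanes that miss the
origin. Then each pair $(A_i,A_j)$ with $i\ne j$ is countably linear, and so is its
restriction to any subspace reducing the pair.
\end{lem}

\begin{proof}
Write the hyperplanes as $1+a_k\cdot z=0$, and let $\Lambda$ consist of $(0,0)$ and the
pairs $(a_{ki},a_{kj})$. Let $\rho\ne0$ be an eigenvalue of $A_i+tA_j$. The point $z$ with
$z_i=-1/\rho$, $z_j=-t/\rho$, and all other coordinates zero belongs to $\sigma_p(\bA)$.
Hence $1+a_k\cdot z=0$ for some $k$, that is, $\rho=a_{ki}+ta_{kj}$. The eigenvalue $0$ is
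accounted for by $(0,0)$. Restricting an operator creates no new eigenvalues, so the same
$\Lambda$ works on a reducing subspace.
\end{proof}

\section{Compact self-adjoint operators}

The next lemma is the heart of the paper.

\begin{lem}\label{convex}
Suppose $(A,B)$ is a countably linear pair of compact self-adjoint operators on a nonzero
Hilbert space. Then $A$ and $B$ have a common eigenvector.
\end{lem}

\begin{proof}
For real $t$ put $T_t=A+tB$. By (I), one of $\pm\|T_t\|$ is an eigenvalue of $T_t$, so
$\|T_t\|=\lambda+t\mu$ for some $(\lambda,\mu)$ in the countable set
$\Lambda\cup(-\Lambda)$. Since $\R$ is uncountable, a single pair $(\lambda,\mu)$ serves
for three parameters $r<s<t$. Writing $s=\theta r+(1-\theta)t$ with $0<\theta<1$, we get
$$T_s=\theta T_r+(1-\theta)T_t,\qquad \|T_s\|=\theta\|T_r\|+(1-\theta)\|T_t\|.$$
Let $x$ be a unit eigenvector of $T_s$ whose eigenvalue has modulus $\|T_s\|$. Then
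$$\theta\|T_r\|+(1-\theta)\|T_t\|=|\langle T_sx,x\rangle|
\le\theta|\langle T_rx,x\rangle|+(1-\theta)\|T_t\|.$$
Thus $|\langle T_rx,x\rangle|\ge\|T_r\|$, and by (II), $x$ is also an eigenvector of $T_r$.
It is therefore an eigenvector of $B=(T_s-T_r)/(s-r)$ and of $A=T_s-sB$.
\end{proof}

We can now prove Theorem A, in a slightly stronger form.

\begin{thm}\label{main}
For a tuple $\bA$ of compact self-adjoint operators, these three statements are
equivalent.
\begin{enumerate}
\item[(a)] The operators commute pairwise.
\item[(b)] $\sigma_p(\bA)$ is a countable, locally finite union of complex hyperplanes.
\item[(c)] $\sigma_p(\bA)$ is covered by countably many complex hyperplanes that miss the
origin.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{easy} shows that (a) implies (b), and (b) implies (c) because
$0\notin\sigma_p(\bA)$. Assume (c) and fix $i\ne j$. By Lemmas~\ref{cover} and
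\ref{convex}, every nonzero subspace reducing $(A_i,A_j)$ contains a common eigenvector of
this pair. Lemma~\ref{basis} gives $A_iA_j=A_jA_i$.
\end{proof}

\section{Normal matrices}

Only Lemma~\ref{convex} needs a replacement.

\begin{lem}\label{matrix}
Suppose $(A,B)$ is a countably linear pair of normal $N\times N$ matrices, $N\ge1$. Then
$A$ and $B$ have a common eigenvector.
\end{lem}

\begin{proof}
For each real $t$ there is an $N$-tuple of pairs $(\lambda_k,\mu_k)\in\Lambda$ with
$$\det(uI-A-tB)=\prod_{k=1}^N(u-\lambda_k-t\mu_k),\qquad u\in\C.$$
There are only countably many such tuples, so one of them serves for infinitely many $t$.
For that tuple the formula is an identity of polynomials in $u$ and $t$. Setting $t=0$ and
using (I), we find among its pairs one, say $(\lambda,\mu)$, with $|\lambda|=\|A\|$.

Setting $u=\lambda+t\mu$ shows that the matrix $(A-\lambda I)+t(B-\mu I)$ is singular over
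the field $\C(t)$. After clearing denominators and scaling, it has a polynomial null vector
$t^dx+t^{d-1}y+\cdots$ with $\|x\|=1$, where $y=0$ if $d=0$. The coefficients of $t^{d+1}$
and $t^d$ give
$$(B-\mu I)x=0,\qquad (A-\lambda I)x=-(B-\mu I)y.$$
By (III), $\langle(A-\lambda I)x,x\rangle=-\langle y,(B-\mu I)^*x\rangle=0$. Hence
$|\langle Ax,x\rangle|=\|A\|$, and by (II) the eigenvector $x$ of $B$ is an eigenvector of
$A$ as well.
\end{proof}

\begin{proof}[Proof of Theorem B]
If (a) holds, the matrices are simultaneously diagonalizable by Proposition~\ref{easy},
which gives (c). Since $\sigma_p(\bA)$ is the zero set of the determinant, (c) implies (b).
If (b) holds, the hyperplanes miss the origin. Lemmas~\ref{cover} and \ref{matrix} then
show that each pair $(A_i,A_j)$, $i\ne j$, satisfies the hypothesis of Lemma~\ref{basis},
and (a) follows.
\end{proof}

\section{A test for normality}

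If $B_i=\sum_jc_{ij}A_j$ for an invertible scalar matrix $C=(c_{ij})$, then
$z\in\sigma_p(B_1,\dots,B_n)$ exactly when $zC\in\sigma_p(\bA)$. So the property of being a
countable, locally finite union of hyperplanes is unaffected by such a change of the tuple.

\begin{proof}[Proof of Corollary C]
Write $A=X+iY$ with $X$ and $Y$ self-adjoint. By the preceding remark and Theorem A, the
condition on $\sigma_p(A,A^*)$ is equivalent to $XY=YX$. It remains to note that
$A^*A-AA^*=2i(XY-YX)$.
\end{proof}

\section{Complete commutativity}

In this section $A=X+iY$ and $B=U+iV$, where $X,Y,U,V$ are compact and self-adjoint. We
use the same changes of variables.

\begin{proof}[Proof of Corollary D]
By Theorem A, the condition on $\sigma_p(A,A^*,B,B^*)$ says that $X,Y,U,V$ commute
pairwise. If they do, then $A$ and $B$ are normal and commute. Conversely, commuting
compact normal operators $A$ and $B$ are diagonal in one orthonormal basis by
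Proposition~\ref{easy}, and then so are $X,Y,U,V$.
\end{proof}

\begin{proof}[Proof of Corollary E]
Up to a rescaling of the coordinates, the four sets are the joint point spectra of
$(X,U)$, $(X,V)$, $(Y,U)$, and $(Y,V)$. By Theorem A, the condition says that each of
$X,Y$ commutes with each of $U,V$. Equivalently, each of $A,A^*$ commutes with each of
$B,B^*$. The two relations involving $A^*$ are the adjoints of the two involving $A$.
\end{proof}

\section{Further remarks}

The proof of Lemma~\ref{convex} shows that $t\mapsto\|A+tB\|$ is strictly convex whenever
the compact self-adjoint operators $A$ and $B$ have no common eigenvector. Moreover, in the
self-adjoint case both $t$ and $\rho$ are real in the proof of Lemma~\ref{cover}. Hence in
Theorem~\ref{main}(c) it is enough to cover the real points $\sigma_p(\bA)\cap\R^n$.

It is conjectured in \cite{CSZ} and \cite{MQW} that Theorem A holds for all compact normal
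operators. We do not settle this conjecture, and we do not reprove the partial result of
\cite{MQW}. When $A$ and $B$ are merely normal, $\|A+tB\|$ need not be the modulus of an
eigenvalue, so the proof of Lemma~\ref{convex} does not apply. The proof of
Lemma~\ref{matrix} depends on the determinant.

As observed in \cite{CSZ}, normality cannot be dropped. For instance, the matrices
$$A=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&1\\0&0\end{pmatrix}$$
do not commute, although $\det(I+zA+wB)=1+z$.

\end{document}
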